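# Reducible standard surfaces and Gromov invariants: a proof by degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Usher proved that his refinement of the Donaldson–Smith standard surface count equals the corresponding Gromov invariant, up to a multinomial factor. We give a short proof. The equations defining the two counts can be chosen uniformly close, so they have the same Leray–Schauder degree. No curve is deformed to an integrable model, and no wall-crossing formula is needed.

## 1. Introduction

### The theorem

Let $f:(X,\omega)\to S^2$ be a symplectic Lefschetz fibration on a closed 4-manifold. As in [U2], the fibres are irreducible, with at most one node each. Write $\Phi$ for the fibre class and $\kappa$ for the canonical class, and identify $H^2(X)$ with $H_2(X)$.

Fix the usual background structure $j_0$: it is $\omega$-tame, makes $f$ holomorphic, and is integrable near the singular fibres. It determines the relative Hilbert schemes $X_r\to S^2$ of [DS, Sm]. Away from the nodes, a point of $X_r$ is an effective divisor of degree $r$ on a fibre. A section $s$ of $X_r$ sweeps out a cycle $C_s$ in $X$.

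Let $\alpha=\alpha_1+\dots+\alpha_n$, with distinct summands, and put
$$r_i=\alpha_i\cdot\Phi,\qquad d_i=\tfrac12(\alpha_i^2-\kappa\cdot\alpha_i)\ge0,\qquad r=\sum r_i,\qquad d=\sum d_i .$$
Usher defines his invariant under two assumptions. We use only the first:

**(A)** No $\alpha_i$ equals $k\beta$ with $k>1$ and $\beta^2=\kappa\cdot\beta=0$.

The second is the same condition with $-1$ in place of $0$.

**The curve count.** The invariant $Gr(\alpha;\alpha_1,\dots,\alpha_n)$ counts tuples $C=(C_1,\dots,C_n)$ of connected embedded holomorphic curves, for a generic almost complex structure. Here $[C_i]=\alpha_i$, and $C_i$ passes through $d_i$ prescribed points. Following [T], $\operatorname{sgn}C$ is the spectral-flow sign of the normal Cauchy–Riemann operator $D_C$ on $\bigsqcup C_i$, acting on sections that vanish at those points.

**The section count.** Call a smooth almost complex structure $J$ on $X_r$ *admissible* if:

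- it is standard on the fibres and makes $X_r\to S^2$ holomorphic;
- it is induced by $j_0$ near the singular fibres;
- it is compatible with the strata. This means that each fibrewise map of divisors $(\mathbf x_1,\dots,\mathbf x_k)\mapsto\sum a_l\mathbf x_l$, with some $a_l>1$, is holomorphic for some almost complex structure on its domain.

For a set $\Omega\subset X$ of $d$ points, let $\mathcal M(J,\Omega)$ consist of the $J$-holomorphic sections $s=s_1+\dots+s_n$ with $\Omega\subset C_s$. Each $s_i$ must be a $C^1$ section of $X_{r_i}$, of class $\alpha_i$, which is not a nontrivial sum of $C^1$ sections.

Let $D_s$ be the linearized operator at $s$, restricted to variations that preserve the point conditions and the tangencies to the diagonal. The invariant $\widetilde{\mathcal{DS}}_f(\alpha;\alpha_1,\dots,\alpha_n)$ is $\sum_s\operatorname{sgn}D_s$ for generic $(J,\Omega)$; for such data the $D_s$ are invertible.

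**Theorem 1** (Usher [U2, Theorems 1.2 and 2.11]). *If $\omega\cdot\alpha<\omega\cdot\Phi$, then*
$$\widetilde{\mathcal{DS}}_f(\alpha;\alpha_1,\dots,\alpha_n)=\frac{d!}{d_1!\cdots d_n!}\,Gr(\alpha;\alpha_1,\dots,\alpha_n).$$

The statement presupposes that the two invariants are defined, so that either may be evaluated with any generic data. We use this only to choose where to evaluate them. The comparison itself is Theorem 2 in Section 5, whose proof uses no result of [U1] or [U2].

### Previous work and what is new

Smith [Sm] conjectured the unrefined identity $\mathcal{DS}=Gr$, and sketched it modulo 2 in the absence of square-zero tori. Usher proved it in [U1] and refined it in [U2]. His is the only proof of Theorem 1 that I know. It has four stages:

1. Make the almost complex structure integrable near the branch points of the curves [U1, §3].
2. Deform each curve and the structure until the structure is integrable near the whole curve.
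3. Achieve transversality among such structures [U1, §4].
4. Match the wall-crossing of the two counts along the deformation [U1, §5].

The present proof needs none of these stages. Its main observation is that an admissible $J$ prescribes a Lipschitz velocity for each point of a divisor. Consequently each $J$-holomorphic section is a holomorphic curve in $X$, for a structure that depends on the section. A single inequality then gives compactness, and a straight-line homotopy compares the counts.

Several ingredients come from earlier work. The use of polynomial coordinates follows Siebert–Tian [ST] and Smith. Strata-compatible structures are due to Donaldson–Smith. The general position argument follows the pattern of [U1, §2], and linearized operators are compared under an integrability hypothesis in [U1, §4].

### Standard tools

Fix $p>2$. Besides elliptic regularity and Sard–Smale transversality [MS], we use four general facts.

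**(T1) Similarity principle** [MS, §2.3]. A solution of $|\bar\partial\xi|\lesssim|\xi|$ on a small disc or punctured disc is a holomorphic function multiplied by an invertible matrix of class $W^{1,p}$ on the whole disc. Thus zeros of a nonzero solution are isolated and have positive order, and singularities of size $o(1/|t|)$ are removable.

**(T2) Gromov compactness** [IS1]. Suppose $j_m\to j$ in $C^0$. Closed $j_m$-holomorphic curves of fixed genus and bounded area subconverge to a stable $j$-holomorphic map of that arithmetic genus. After reparametrization the maps converge uniformly, and the domain structures converge smoothly away from the nodes.

**(T3) Adjunction** [IS2, Theorem D]. For a Lipschitz almost complex structure on $X$, a simple connected curve of genus $g$ and class $\beta$ satisfies $2g-2\le\beta^2+\kappa\cdot\beta$. Equality holds exactly when the curve is embedded.

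**(T4) Leray–Schauder degree** [De, §8]. Let $L$ be an invertible complex-linear operator between Banach spaces. If $D$ is real-linear and invertible and $D-L$ is compact, put
$$\operatorname{sgn}D=(-1)^{\#\{\text{negative eigenvalues of }DL^{-1}\}},$$
counting algebraic multiplicities. This sign is locally constant and independent of $L$. It is the mod 2 spectral-flow sign [FP].

A map $G=L+(\text{continuous compact map})$ on a closed ball, with no zeros on the boundary, has a homotopy-invariant degree. If $G$ has an invertible Fréchet derivative at each zero, then the zeros are finite in number and the degree is $\sum\operatorname{sgn}dG$.

## 2. Sections are curves

Call an almost complex structure on $X$ *fibred* if it makes $f$ holomorphic and induces the same complex structures on the fibres as $j_0$. Away from the nodes, use smooth coordinates $(t,w)$, where $t$ is a holomorphic coordinate on the base and $w$ is holomorphic on each fibre. A fibred structure is then given by a function $b$: a graph $w(t)$ is holomorphic exactly when
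$$\partial_{\bar t}w=b(t,w).\tag{1}$$
The structure depends affinely on $b$, so fibred structures can be patched by partitions of unity.

Near the support of a divisor, choose $w$ so that distinct points have distinct coordinates. Nearby divisors become monic polynomials $P(\lambda)$ of degree $r$. For admissible $J$, the equation for a holomorphic section is
$$\partial_{\bar t}P=B(t,P),$$
where $B$ is smooth and takes values in polynomials of degree less than $r$. A simple root $w$ of $P$ therefore satisfies $\partial_{\bar t}w=v$, where
$$v(t,P,w)=-\frac{B(t,P)(w)}{P'(w)}.$$

**Lemma 1.** *The velocity $v$ extends to a locally Lipschitz function on $Z=\{(t,P,w):P(w)=0\}$. Locally, $|v|\lesssim\|B\|_{C^1}$.*

*Proof.* We may assume $r\ge2$. Writing $P=(\lambda-w)\tilde P$ shows that $Z$ is a manifold on which $q=P'(w)=\tilde P(w)$ is one of a system of coordinates. Put $h=B(t,P)(w)$, a smooth function on $Z$.

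Consider the stratum map $(w,P_1)\mapsto(\lambda-w)^2P_1$. Compatibility puts $B$ in the image of its vertical derivative, which consists of polynomials vanishing at $w$. So $h=0$ on $\{q=0\}$. This gives the bound on $v$, and shows that $dh=h_q\,dq+h_{\bar q}\,d\bar q$ there.

Along $\{q=0\}$, the $w$-direction with $(t,P)$ fixed is tangent to $Z$. In this direction $dh$ is complex-linear and $dq=P''(w)\,dw$. Hence $h_{\bar q}=0$ where $P''(w)\neq0$, and by continuity on all of $\{q=0\}$. Taylor's formula gives $h=aq+R$, with $a$ smooth, $R=O(|q|^2)$ and $dR=O(|q|)$. Thus $h/q$ is Lipschitz. ∎

Lagrange interpolation and continuity now give
$$B(t,P)=-\sum_{P(w)=0}v(t,P,w)\,\frac{P(\lambda)}{\lambda-w},\tag{2}$$
with roots counted with multiplicity. The corresponding equation for a factor $P_i$ of $P$ is
$$\partial_{\bar t}P_i=-\sum_{P_i(w)=0}v(t,P,w)\,\frac{P_i(\lambda)}{\lambda-w}.\tag{3}$$

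For a point $x$ of a divisor $\mathbf x$, let $j_{\mathbf x}(x)$ be the complex structure on $T_xX$ whose coefficient in (1) is $v$. It is independent of coordinates, and equals $j_0(x)$ near the singular fibres. For a fibred $j$, put
$$\operatorname{dist}(J,j)=\sup_{\mathbf x,\ x\in\mathbf x}|j_{\mathbf x}(x)-j(x)|.$$

From now on, $j$ is a smooth, tame, fibred structure equal to $j_0$ along the singular fibres.

**Lemma 2.** *For every $\varepsilon>0$ there is an admissible $J$ with $\operatorname{dist}(J,j)<\varepsilon$. The inequality survives small admissible perturbations supported away from the singular fibres.*

*Proof.* Given a divisor in a smooth fibre, replace $b$ near each of its points by the value of $b$ at that point. Near the singular fibres, replace $j$ by $j_0$. On small enough neighbourhoods these replacements are $\varepsilon$-close to $j$, and their coefficients $b_k$ are holomorphic in $w$.

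Take a subordinate partition of unity $\rho_k$ on $X_r$, with only the $j_0$ term present near the singular fibres. Set
$$v=\sum_k\rho_k(t,P)\,b_k(t,w).$$
Symmetric holomorphic functions of the roots are holomorphic in the coefficients. So (2) defines a smooth $J$, and (3) defines a smooth structure on the domain of each stratum map. The product rule shows that the stratum maps are holomorphic.

Convexity gives $\operatorname{dist}(J,j)<\varepsilon$. The last assertion follows from the bound in Lemma 1, since $v$ is linear in $B$. ∎

**Lemma 3.** *Suppose $\operatorname{dist}(J,j)<\varepsilon$ and $s=\sum s_i\in\mathcal M(J,\Omega)$. There is a Lipschitz almost complex structure $j_s$ on $X$ with $\|j_s-j\|_{C^0}<\varepsilon$ for which each $C_{s_i}$ is a simple holomorphic curve with connected domain. The $s_i$ satisfy (3).*

*Proof.* By Lemma 1, $x\mapsto j_{s(f(x))}(x)$ is Lipschitz on $C_s$. It equals $j_0$ near the singular fibres. Extend it to a Lipschitz fibred structure, and interpolate to $j$ outside a small neighbourhood of $C_s$. This defines $j_s$.

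Let $\ell$ be the largest number of distinct points in $s(t)$, for $t$ a regular value. Where this number is attained, the distinct points have locally constant multiplicities and vary smoothly. By (2) they satisfy $\partial_{\bar t}w=v$. List all $r$ roots with multiplicity and put
$$\Theta(t)=\sum_{|I|=\ell}\ \prod_{k<l\text{ in }I}(w_k-w_l)^2 .$$
This is smooth, and vanishes exactly where fewer than $\ell$ points are distinct. Elsewhere it is a locally constant multiple of the discriminant of the distinct points. Since $v$ is Lipschitz, $|\partial_{\bar t}\Theta|\lesssim|\Theta|$. By (T1) and the connectedness of the set of regular values, its zeros are isolated.

Near the singular fibres, $C_s$ is an analytic curve. Hence its support is a covering space over the complement of a finite subset of $S^2$. Complete each component to a branched cover $\Sigma_a\to S^2$. The inclusion extends continuously to $u_a:\Sigma_a\to X$. In local coordinates $\bar\partial u_a$ is bounded, so $u_a$ is $W^{1,p}$ across the added points. It is simple and $j_s$-holomorphic.

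Each $u_a$ defines a section $\tau_a$ of a relative Hilbert scheme. Near singular fibres $\tau_a$ is holomorphic, since an analytic curve without fibre components is flat over the base. Elsewhere it solves (3) with Hölder right side. So it is $C^1$.

By continuity, each $s_i$ has constant multiplicity along each component of the covering. It is therefore a sum of sections $\tau_a$. Being indecomposable, it is a single $\tau_a$. ∎

## 3. Compactness

Fix a set $\Omega$ of $d$ points in distinct smooth fibres. For a map $u:S\to X$ from a closed connected surface, put
$$e(u)=g(S)-1-\kappa\cdot[u].$$
This is the expected complex dimension of its moduli space. A generic $j$ in our class has the following property.

**(G1)** *Simple $j$-curves not contained in fibres are regular, also with point conditions from $\Omega$. In particular, $e(u)\ge\#(\Omega\cap u(S))$ for every such curve.*

Indeed, the usual transversality argument [MS, §§3.2, 3.4] needs only that the allowed variations produce every inhomogeneous term supported near some injective point. Choose that point outside $\Omega$, where the curve is transverse to a smooth fibre. Varying $b$ produces the vertical terms. Varying the complex structure of the domain produces the tangential terms.

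Let $\mathcal C$ be the set of tuples of connected embedded $j$-curves, of classes $\alpha_1,\dots,\alpha_n$, whose union contains $\Omega$.

**Lemma 4.** *Let $j_m\to j$ in $C^0$ be Lipschitz almost complex structures. For each $m$, take a tuple of simple $j_m$-curves with connected domains and classes $\alpha_i$, whose union contains $\Omega$. Then a subsequence converges, without degeneration of the domains, to a member of $\mathcal C$.*

*Proof.* For large $m$ the $j_m$ are uniformly tamed. So areas are bounded and $0<\omega\cdot\alpha_i<\omega\cdot\Phi$. By (T3), the $i$th curve has genus at most $g_i$, where
$$g_i-1-\kappa\cdot\alpha_i=d_i.$$
Pass to stable limits by (T2). No nonconstant component lies in a fibre, because the fibres are irreducible and have too much area.

Suppose the $i$th limit has $\nu_i\ge1$ nonconstant components. Write each such component $u$, normalized, as a $k$-fold cover of a simple curve $\bar u$. Riemann–Hurwitz and (G1) give
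$$e(u)\ge k\,e(\bar u)\ge e(\bar u)\ge0.$$
The genera in the $i$th limit sum to at most $g_i$, and the limits together contain $\Omega$. Summing over all nonconstant components gives
$$d\le\sum_u e(\bar u)\le\sum_u e(u)\le\sum_i(d_i+1-\nu_i)\le d .$$
Equality holds throughout. So the $i$th limit has just one nonconstant component $u$, its genus is $g_i$, and $e(u)=e(\bar u)=d_i$. Since $u$ carries all the genus, stability excludes nodes and constant components.

Suppose $k>1$. Then $e(u)=e(\bar u)=0$. Writing $\alpha_i=k\beta$, and $\bar g$ for the genus of $\bar u$, these equalities say
$$\bar g-1=\kappa\cdot\beta=k\beta^2 .$$
Since $\bar g\ge0$, we have $\beta^2\ge0$. Adjunction gives $2k\beta^2\le(k+1)\beta^2$, so $\beta^2\le0$. This contradicts (A). Thus $u$ is simple, and it is embedded by (T3). ∎

Regularity and Lemma 4 show that $\mathcal C$ is finite. They also show that its signed count is unchanged by any small smooth perturbation of $j$, fibred or not. So $j$ computes $Gr$. By (G1), each tuple partitions $\Omega$ into subsets of sizes $d_i$. Hence
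$$\sum_{C\in\mathcal C}\operatorname{sgn}C=\frac{d!}{d_1!\cdots d_n!}\,Gr(\alpha;\alpha_1,\dots,\alpha_n).\tag{4}$$

Call the critical points of $f|_{C_i}$ *branch points*, and the intersections of different $C_i$ *crossings*. A generic $j$ also has the following property.

**(G2)** *For each $C\in\mathcal C$, branch points are simple and crossings are transverse double points. These points, the points of $\Omega$ and the nodes of $f$ all lie in different fibres. In particular, $C$ misses the nodes.*

This is ordinary general position. Near a point of $C_i$, the normal equation has a local solution with any prescribed leading term $az^k$. Cut it off on a small annulus, and cancel the error by varying $b$ there. By regularity this gives a deformation of $(C,j)$, provided we take $k\ge1$ at points of $\Omega$. Taking $k=1$ splits degenerate branch points and moves branch points off $\Omega$. Taking $k=0$ moves the curve off the nodes, makes crossings transverse, and moves crossings and branch points to other fibres. As $\mathcal C$ is finite, (G2) is open and dense.

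Fix $j$ satisfying (G1) and (G2).

## 4. A lemma on signs

In this section an *operator* is a map $D:H\to L^p$ given by $\bar\partial$ plus a bounded real-linear term of order zero. Its domain $H\subset W^{1,p}$ is cut out by finitely many complex-linear conditions on values at points. Write $D^{\mathbb C}$ for its complex-linear part.

**Lemma 5.** *Let $D:H\to L^p$ and $D':H'\to L^p$ be operators over two branched covers of $S^2$, possibly trivial or disconnected. Let $T\subset S^2$ be a finite set containing the branch values and the images of the constraint points. Assume:*

1. *Over $S^2\setminus T$, a complex-linear isomorphism of the pushforward bundles identifies $D$ with $D'$.*
2. *Over a punctured disc about a point of $T$, a solution of $D\xi=0$ extends as a local section of $H$ if and only if it extends as one of $H'$. The same holds for solutions of $D^{\mathbb C}\xi=0$.*

*If $D$ is invertible, then so is $D'$, and $\operatorname{sgn}D=\operatorname{sgn}D'$.*

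*Proof.* Smooth sections supported away from $T$ are dense in $L^p$ and in its dual. Since $D^{\mathbb C}$ has index zero, we can choose such sections $\phi_k,\eta_k$ so that the complex-linear operator
$$L=D^{\mathbb C}+Q,\qquad Q\xi=\sum_k\langle\xi,\phi_k\rangle\eta_k,$$
is invertible. The same $Q$ defines $L'=D'^{\mathbb C}+Q$.

For $\eta$ supported away from $T$, the equations $L\xi=\eta$ and $L'\xi=\eta$ have the same solutions, by hypothesis. So the Fredholm operator $L'$ is injective with dense range, hence invertible. It follows that $D'$ has index zero. It has the same kernel as $D$, so it is invertible.

Multiply the antilinear parts of $D$ and $D'$ by a cutoff $\chi$ that vanishes near $T$ and equals $1$ outside small discs. Since $W^{1,p}\subset L^\infty$, this is a small change in operator norm, and it preserves both signs. The operators become
$$L+M\quad\text{and}\quad L'+M,\qquad M=\chi\,(D-D^{\mathbb C})-Q .$$
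There is a compact $K\subset S^2\setminus T$ such that $M\xi$ is supported over $K$ and depends only on $\xi$ over $K$. Thus $ML^{-1}$ and $ML'^{-1}$ take values in $L^p(K)$ and agree on that subspace. They therefore have the same nonzero eigenvalues, with the same algebraic multiplicities. Apply the definition of the sign in (T4). ∎

## 5. The comparison

**Theorem 2.** *Assume (A) and $\omega\cdot\alpha<\omega\cdot\Phi$, and take $j,\Omega$ as in Section 3. There is $\varepsilon>0$ with the following property. If $J$ is admissible and $\operatorname{dist}(J,j)<\varepsilon$, then every $s\in\mathcal M(J,\Omega)$ meets the diagonal only transversally or in simple tangencies. If all the $D_s$ are invertible, then $\mathcal M(J,\Omega)$ is finite and*
$$\sum_{s\in\mathcal M(J,\Omega)}\operatorname{sgn}D_s=\sum_{C\in\mathcal C}\operatorname{sgn}C .$$

*Proof.* **Step 1: two nearby equations.** Each $C\in\mathcal C$ defines a section $\sigma_C$ of
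$$Y=X_{r_1}\times_{S^2}\dots\times_{S^2}X_{r_n}.$$
Near $\sigma_C$, consider two equations. The *$J$-equation* is (3), with $P=\prod P_i$. The *$j$-equation* is (3) with $b(t,w)$ in place of $v$. The section $\sigma_C$ solves the latter. It is $C^1$, because the right side along it is Hölder.

Identify a neighbourhood of $\sigma_C$ with a neighbourhood of zero in the vertical tangent bundle $E=\sigma_C^*T^vY$, by a $C^1$ map that is holomorphic on fibres. To obtain one, patch local coordinate maps with derivative the identity by a partition of unity on $S^2$. Over $f(\Omega)$ use the roots as coordinates, so that the point conditions become linear. They define a complex subspace $H\subset W^{1,p}(E)$.

The two equations now read
$$G_J(\xi)=\bar\partial\xi-F_J(t,\xi)=0,\qquad G_j(\xi)=\bar\partial\xi-F_j(t,\xi)=0 .$$
Both nonlinear terms are continuous, so they define compact maps from a small ball in $H$ to $L^p$. By (3),
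$$F_j(t,0)=0,\qquad \|F_J-F_j\|_{C^0}\lesssim\varepsilon,\tag{5}$$
with a constant independent of $J$.

Both terms are smooth in $\xi$ at divisors without repeated points. We check that they are Lipschitz in $\xi$ everywhere. By (G2), only two points $w_\pm=c\pm y$ can collide at a time. The corresponding coordinates on $X_r$ are $c$ and $\delta=y^2$. Displacements $\xi_\pm$ of the two points give
$$\dot c=\tfrac12(\xi_++\xi_-),\qquad\dot\delta=y\,(\xi_+-\xi_-).\tag{6}$$

- At a crossing, $w_\pm$ are coordinates on $Y$. The $j$-equation is smooth, and the $J$-equation is Lipschitz by Lemma 1.
- At a branch point, $c$ and $\delta$ are coordinates on $Y$, and the $J$-equation is smooth. The right side of the $j$-equation is (6) with $\xi_\pm=b(t,c\pm y)$. It is smooth and even in $y$, so its $y$-derivative is $O(|y|)$. It is therefore Lipschitz in $\delta$.

By dominated convergence, $G_j$ and $G_J$ are Fréchet differentiable at every section with finitely many collisions. Their derivatives there are operators in the sense of Section 4.

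**Step 2: the degree near $C$ is $\operatorname{sgn}C$.** Away from branch values, vertical displacements identify $E$ with the pushforward of the normal bundle $N$ of $\bigsqcup C_i$. This identifies $dG_j(0)$ with $D_C$, since both linearize (1). The point conditions also agree.

At a branch point, parametrize the curve so that $t=z^2$. Then $|y|\asymp|z|$, and the normal component of $\xi_\pm\partial_w$ has size $\asymp|y\xi_\pm|$. By (6), $y\xi_\pm=y\dot c\pm\dot\delta/2$. Hence
$$|\xi|_N\lesssim|\xi|_E\lesssim|t|^{-1/2}|\xi|_N ,$$
where $|\xi|_N$ is the maximum over the sheets. By (T1), a local solution extends in $N$ exactly when it extends in $E$. This applies equally to the complex-linear parts. Lemma 5 shows that $dG_j(0)$ is invertible, with sign $\operatorname{sgn}C$.

Choose a small closed ball $\mathcal U_C\subset H$ about zero on which $\|G_j(\xi)\|\gtrsim\|\xi\|$. Take these balls to be disjoint as sets of sections of $Y$. For small $\varepsilon$, (5) shows that the straight line from $G_j$ to $G_J$ has no zeros on $\partial\mathcal U_C$. Therefore
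$$\deg(G_J,\mathcal U_C)=\deg(G_j,\mathcal U_C)=\operatorname{sgn}C.\tag{7}$$

**Step 3: the zeros in these balls are exactly $\mathcal M(J,\Omega)$.** Let $(s_1,\dots,s_n)\in\mathcal U_C$ be a zero of $G_J$. The right side of (3) is Hölder, so each $s_i$ is $C^1$. By (2), their sum is $J$-holomorphic. It passes through $\Omega$, and $s_i$ has class $\alpha_i$.

Outside small discs about the branch values, the sheets of $s_i$ form a covering isomorphic to that of $C_i$. This covering is connected, so $s_i$ is indecomposable. Thus $s=\sum s_i$ lies in $\mathcal M(J,\Omega)$. The sum determines the $s_i$, since they are its components, labelled by distinct classes.

Conversely, suppose $s^m\in\mathcal M(J_m,\Omega)$ and $\operatorname{dist}(J_m,j)\to0$. By Lemmas 3 and 4, a subsequence of the associated curves converges without degeneration to some $C\in\mathcal C$. Their holomorphic projections to $S^2$ converge too, so the divisors they cut on the fibres converge uniformly.

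For large $m$ the tuples are therefore represented by $\xi_m\in H$, with $\xi_m\to0$ in $C^0$. By (5),
$$\bar\partial\xi_m=F_{J_m}(t,\xi_m)\to0$$
uniformly. The elliptic estimate gives $\xi_m\to0$ in $W^{1,p}$. So for small $\varepsilon$, every member of $\mathcal M(J,\Omega)$ comes from one of the balls.

**Step 4: each zero has sign $\operatorname{sgn}D_s$.** Let $\xi\in\mathcal U_C$ be a zero of $G_J$, with sum $s$. Lemma 1 gives $|\partial_{\bar t}\delta|\lesssim|\delta|$ on a small disc about each branch value of $C$. It gives $|\partial_{\bar t}y|\lesssim|y|$ on a small disc about each crossing value.

In each case the function has winding number one on the boundary of the disc, as it does for $C$. By (T1), it has exactly one zero $t_0$, of order one. Thus $s$ is transverse to the diagonal in the first case. In the second case it is simply tangent, with $|y|\asymp|t-t_0|$. There are no other collisions.

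Away from these tangencies, addition $Y\to X_r$ is a fibrewise holomorphic local diffeomorphism along the section. It identifies $dG_J(\xi)$ with $D_s$. At a tangency, whose position is free to move, the linearized tangency condition is $\dot\delta(t_0)=0$.

Consider a solution on a punctured disc about such a point $t_0$, either for these operators or for their complex-linear parts. If it extends on $Y$, then $\xi_\pm$ are bounded. By (6) and (T1), it extends on $X_r$ with $\dot\delta(t_0)=0$.

Conversely, suppose it extends on $X_r$ with $\dot\delta(t_0)=0$. It is smooth there, because $J$ is smooth, so $\dot\delta=O(|t-t_0|)$. Then $\xi_\pm=\dot c\pm\dot\delta/(2y)$ are bounded, and the solution extends on $Y$.

Lemma 5 now shows that if $D_s$ is invertible, then $dG_J(\xi)$ is invertible with the same sign. Sum (7) over $\mathcal C$ and apply (T4). ∎

**Proof of Theorem 1.** Choose $\Omega$ generically, so that $(J,\Omega)$ is a generic pair for generic $J$. Choose $j$ as in Section 3 and $\varepsilon$ as in Theorem 2. By Lemma 2 there is a generic admissible $J$ with $\operatorname{dist}(J,j)<\varepsilon$. Its signed count is $\widetilde{\mathcal{DS}}_f(\alpha;\alpha_1,\dots,\alpha_n)$ by definition. Theorem 2 and (4) give the result. ∎

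**Remark on scope.** The paper [U2] also studies different, family invariants $\mathcal{FDS}$ in its Theorems 1.4 and 1.5. I make no claim about those results. The construction of $\mathcal{FDS}$ uses [U2, Theorem 1.6], which concerns the relative Hilbert scheme of $zw=t$. It asserts that, at subschemes supported at the node, the tangent cone to the diagonal is tangent to the fibre. This fails as stated for $r=4$. The ideals $(zw-t,\,(z-w)^2)$ form a holomorphic section that lies in the diagonal and is supported at the node when $t=0$. Its tangent vector projects nontrivially to the base. Theorem 1 is unaffected.
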